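# Extending the FCC-ee discovery reach for long-lived staus to sub-millimetre decay lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charged long-lived particles that decay before the first tracking layer produce neither a kink nor a time-of-flight signal. We show that the Future Circular Collider (FCC-ee) can find them through a single three-prong tau vertex that does not point back to the beam line. The benchmark is stau pair production in gauge-mediated supersymmetry breaking, for which FCC-ee discovery has been projected at proper decay lengths of 0.5–50 m. Our pointing requirement is kinematically forbidden for the decay chains of all known particles. We derive a closed-form lower bound on the signal yield that holds for any stau mixing angle and tau polarization. At unchanged luminosity, the $5\sigma$ reach extends down to 0.32 mm at a stau mass of 100 GeV, 0.48 mm at 150 GeV and 3.1 mm at 175 GeV. The calculation is analytic. It assumes a parametrized vertex response and at most one background event. With up to 100 background events, the reach at 100 GeV is still 0.73 mm.

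**Keywords:** Long-lived particles, FCC-ee, displaced vertices, light gravitino

## 1 Introduction

The standard model (SM) leaves the nature of dark matter and the origin of the electroweak scale unexplained. Many of its extensions contain long-lived particles (LLPs). In gauge-mediated supersymmetry breaking (GMSB) [1], a stau $\tilde\tau$ of mass $m$ decays to a tau lepton and a gravitino of mass $m_{3/2}$, with proper decay length [2]

$$c\tau\simeq1.77\ \text{mm}\left(\frac{m_{3/2}}{10\ \text{eV}}\right)^{2}\left(\frac{100\ \text{GeV}}{m}\right)^{5}.\tag{1}$$

Structure formation limits a thermal relic gravitino to $m_{3/2}<16$ eV [3], or 4.7 eV in a later analysis [4]. This favours decay lengths of millimetres or less.

Vashishtha et al. [5] combined kinked tracks, displaced vertices and time of flight at FCC-ee. They obtained discovery sensitivity up to the kinematic limit for $c\tau=0.5$–50 m, which corresponds to $m_{3/2}\gtrsim170$ eV. Their displaced-vertex regions, which matter most at short lifetimes, are limited by SM background. A kink search with the ILD detector reaches cross sections below 1 fb for decay lengths of about 0.1–10 m [6]. For prompt decays, CEPC studies project discovery up to 113–116 GeV at $\sqrt s=240$ GeV [7] and 162–170 GeV at 360 GeV [8]. The LHC excludes parts of the intermediate lifetime range, to an extent that depends strongly on the stau mixing [9].

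Tracks with large impact parameters were used to search for staus at LEP [10]. The closest earlier work on short lifetimes is that of Matsumoto and Moroi [2]. They fitted the impact-parameter distribution for a 120 GeV stau at a 500 GeV collider and found that the lifetime can be measured above about $10^{-14}$ s. They also suggested using three-prong decay vertices, without analysing them.

In this study we turn that suggestion into a counting search at FCC-ee. The kinematic principle behind the background rejection is known: it underlies the corrected vertex mass [11] and the kink-angle bound [12]. The new results are the yield bound in Eq. (10) and the reach in Table 2, which extends the lifetime range of Ref. [5] by up to three orders of magnitude. No simulation is used.

## 2 Future Circular Collider

We consider $\sqrt s=240$ and 365 GeV with the integrated luminosities of Ref. [5], $\mathcal L=2.7$ and $0.67\ \text{ab}^{-1}$. We call this the one-experiment sample, since the four planned experiments together collect four times as much [13]. The horizontal beam sizes at the two energies are about 14 and 38 µm, and the vertical sizes are below 0.1 µm [14]. The transverse position of the collision is therefore known without a primary-vertex fit.

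### 2.1 IDEA detector at FCC

The IDEA detector [15] has three inner pixel layers at radii of 13.7–35.6 mm, with hit resolutions of a few micrometres. Further silicon layers lie at 130 and 315 mm. The drift chamber begins at 350 mm and covers polar angles down to about $13^\circ$. We take the magnetic field to be 3 T.

### 2.2 Signal Production

Let $E=\sqrt s/2$, $\gamma=E/m$ and $\beta^2=1-m^2/E^2$. As in Ref. [5], we study $m=100$–119 GeV at the lower energy and 120–180 GeV at the higher one. The decay $\tilde\tau\to\tau\tilde G$ has unit branching ratio and the gravitino is treated as massless.

The leading-order cross section is

$$\frac{d\sigma}{d\cos\Theta}=\frac34\sin^2\Theta\;\sigma_{\rm pt}\,\beta^3K,\qquad \sigma_{\rm pt}=\frac{\pi\alpha_{\rm em}^2}{3s},$$

where $K=\tfrac12[(1+g_Ly)^2+(1+g_Ry)^2]$. Here $g_L=-0.269$ and $g_R=0.231$ are the electron couplings to the $Z$. The real number $y$ contains the $Z$ propagator and the stau mixing angle. Minimizing over $y$ gives

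$$K\ge\frac{(g_L-g_R)^2}{2(g_L^2+g_R^2)}>0.994$$

for every mixing angle. With $\alpha_{\rm em}=1/128$, $\sigma_{\rm pt}$ is 432 fb at 240 GeV and 186.8 fb at 365 GeV.

Collinear initial-state radiation reduces $s$ to $s(1-z)$ with density [16]

$$\omega\left(1+\tfrac34\omega\right)z^{\omega-1}-\omega\left(1-\tfrac z2\right),$$

where $0.116<\omega<0.121$ at both energies. We count only events with $z<z_0=\beta^2/20$. Since $z_0<0.03$, the integral of the density over this range exceeds $1.08\,z_0^{0.121}$. In these events the stau momentum in the pair frame is at least $\sqrt{0.95}\,\beta E$, and the factor $\beta^3$ is reduced by no more than $0.95^{3/2}$. Their number is therefore at least

$$N=0.99\,\sigma_{\rm pt}\mathcal L\,\beta^3\left(\beta^2/20\right)^{0.121}.\tag{2}$$

The beam-energy spread and the crossing angle are neglected.

## 3 Signature Reconstruction

A tau from a stau decay moves in a different direction from its parent. The vertex of the decay $\tau\to3\pi\nu$ is then displaced sideways from the line through the collision point along the three-pion momentum. The angle of this displacement depends on the ratio of the stau and tau flight distances. It can be large even for a very short stau flight, provided the tau also decays early.

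### Reconstruction

We work in the transverse plane. Let $\mathbf V$ be the position of a three-track vertex relative to the collision point. Let $\mathbf P$ be the summed momentum of its tracks, with $P_T>10$ GeV. Write $\mathbf e$ for the transverse direction of $\mathbf P$ and $\mathbf e_\perp$ for its normal, and define

$$\sin\alpha=\frac{\kappa}{P_T},\qquad \kappa=3.5\ \text{GeV},\qquad \mathbf n_\pm=\pm\cos\alpha\,\mathbf e_\perp-\sin\alpha\,\mathbf e .$$

The discriminating variable is

$$W=\max_\pm\ \mathbf V\cdot\mathbf n_\pm .\tag{3}$$

The region $W\le0$ is a convex wedge of half-angle $\alpha$ around $\mathbf e$.

**Vertices from SM decay chains have $W\le0$.** Consider any ancestor of the vertex that travels a measurable distance. Its mass satisfies $M_a<6.28$ GeV, because the $B_c$ is the heaviest known weakly decaying hadron [17]. Boost along the beam to the frame where the ancestor has no longitudinal momentum. Choose the $x$ axis along its transverse momentum $p_T$, and let $\mathbf K$ be the momentum of its remaining descendants. Ignoring the magnetic field at first, we have three facts.

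1. In the ancestor's rest frame $|\mathbf P|=|\mathbf K|\le M_a/2$. The $y$ component is unchanged by the boosts, so $|P_y|\le M_a/2$.
2. Energy conservation gives $(M_a^2+p_T^2)^{1/2}\ge P_T+K_T$. If $P_x\le0$, then $K_T^2\ge p_T^2+P_T^2$, which implies $P_T\le M_a/2$. This contradicts $P_T>10$ GeV, so $P_x>0$.
3. The same inequality with $K_T\ge P_T-p_T$ gives $p_T\ge P_T-M_a^2/(4P_T)>0.9P_T$.

By the first two facts, the ancestor flies within an angle $\arcsin(3.14\ \text{GeV}/P_T)$ of $\mathbf e$.

We use only vertices with $|\mathbf V|<0.3$ m, for which the transverse flight path is shorter than 0.35 m. By the third fact, the field rotates a chain of ancestors with at most unit charge by less than $0.35\ \text{GeV}/P_T$ in total. (The doubly charged $\Xi_{cc}^{++}$ is light enough to leave room for twice this rotation.)

Every element of the flight path therefore lies within $\alpha$ of $\mathbf e$. Their sum $\mathbf V$ lies in the wedge by convexity. The argument does not depend on production rates or decay matrix elements.

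### Tracking and vertexing assumptions

The detector response is described by three assumptions.

- **Errors.** The measured values of $\mathbf V\cdot\mathbf n_\pm$, including the uncertainty of the collision point, have unbiased Gaussian errors of known width. We require this width to be below a value $\sigma_V$.
- **Efficiency.** Consider a $\tau\to3\pi\nu$ decay within the angular acceptance and the fiducial radius. With probability $\epsilon=0.7$ it is reconstructed, has three-pion mass $M>0.9$ GeV and meets the error requirement. This probability is independent of the other decay variables.
- **Signal trajectories.** The stau and tau travel in straight lines without energy loss. Corrections of order $m_\tau^2/E_\tau^2$ are dropped.

We take $\sigma_V=35$ µm for $|\mathbf V|<30$ mm and $\sigma_V=350$ µm for $|\mathbf V|<300$ mm. These values and $\epsilon$ are inputs, and the following estimate motivates the former.

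Three tracks with position errors $\sigma_t$ and an angular spread of about $1\ \text{GeV}/|\mathbf P|$ locate the vertex along the flight direction to about $\sigma_t|\mathbf P|/\text{GeV}$. The transverse projection of this error enters $W$ multiplied by $\kappa/P_T$. It contributes about $3.5\sigma_t$, whatever the momentum. For $\sigma_t=4$ µm and a luminous region of width $38/\sqrt2=27$ µm, the total is 31 µm. For $\sigma_t=60$ µm, representing tracks without inner pixel hits, it is about 220 µm.

## 4 Stau Search

Events must contain fewer than nine tracks. They must also contain a three-track vertex of unit charge with $P_T>10$ GeV and $0.9<M<1.8$ GeV, in at least one of two regions:

- **Inner region:** $|\mathbf V|<30$ mm, $\sigma_V=35$ µm and $W>7\sigma_V=0.245$ mm.
- **Outer region:** $|\mathbf V|<300$ mm, $\sigma_V=350$ µm and $W>7\sigma_V=2.45$ mm.

No requirement is placed on the second stau. We bound the inner-region yield by counting a subset of the selected events, and then obtain the outer region by scaling.

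### Decay kinematics

Choose the $x$ axis along the stau transverse momentum $Q_T$. Let $\mathbf q$ be the tau momentum and $\hat{\mathbf q}^*$ its direction in the stau rest frame. The decay is isotropic, so $u=|\hat q^*_y|$ is uniform on $[0,1]$, and $|q_y|=um/2$.

We keep $u>0.6$, which has probability 0.4. The stau energy cannot exceed $E$, so

$$q_T\le E_\tau\le\tfrac12E\,(1+0.8\beta).\tag{4}$$

The tau polar angle then obeys $\sin\theta\ge0.6/[\gamma(1+0.8\beta)]>0.24$ for all masses considered. This is inside the acceptance.

In the frame where the stau has no longitudinal momentum, the tau energy is linear in $\hat q_x^*$, which averages to zero at fixed $u$. Hence

$$\langle q_T\rangle_{u,\Theta}\le\tfrac12\left(m^2+Q_T^2\right)^{1/2}\le E/2.\tag{5}$$

For the tau decay, write $\mathbf P=\xi\mathbf q+\mathbf k$ with $\mathbf k\perp\mathbf q$. The requirement $M>0.9$ GeV gives

$$|\mathbf k|\le\frac{m_\tau^2-M^2}{2m_\tau}<k_0=0.7\ \text{GeV}.$$

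The momentum fraction is $\xi=\mu+(1-\mu)(1+\cos\theta^*)/2$, where $\mu=M^2/m_\tau^2>0.256$ and $\theta^*$ is the decay angle in the tau frame. For any polarization and hadronic matrix element, $\cos\theta^*$ has density $(1+\zeta\cos\theta^*)/2$ with $|\zeta|\le1$. The softest case is $\zeta=-1$, so

$$\Pr(\xi>\xi')\ge\left(\frac{1-\xi'}{0.744}\right)^2\qquad\text{for }\xi'\ge0.4 .$$

The sufficient condition for selection found below becomes easier to meet as $\xi$ increases. We may therefore use this softest distribution.

We keep $\xi>0.4$, which has probability 0.65. The retained decays satisfy $P_T\ge|P_y|\ge\xi um/2-k_0>11$ GeV. Their conditional averages are

$$\langle1/u\rangle=\frac{\ln(5/3)}{0.4}=1.277,\qquad\langle1/\xi\rangle=\frac{2(\ln2.5-0.6)}{0.36}=1.757.\tag{6}$$

### Vertex acceptance

The vertex is at $\mathbf V=r\,\hat{\mathbf x}+\ell\,\hat{\mathbf t}$, where $\hat{\mathbf t}$ is the transverse direction of the tau. The flight distances $r$ and $\ell$ are independent and exponentially distributed, with means

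$$\lambda=\frac{c\tau\,Q_T}{m},\qquad\bar\ell=\frac{c\tau_\tau\,q_T}{m_\tau}=0.049\ \frac{\text{mm}}{\text{GeV}}\,q_T .$$

Let $\psi$ be the angle between $\hat{\mathbf x}$ and $\mathbf e$. Then $P_T\sin\psi=|P_y|>\kappa$, so $\psi>\alpha$. Let $\mathbf n$ be the one of $\mathbf n_\pm$ on the side of $\hat{\mathbf x}$. We have

$$\hat{\mathbf x}\cdot\mathbf n=\sin(\psi-\alpha)\ge\sin\psi-\sin\alpha,\qquad \hat{\mathbf t}\cdot\mathbf n\ge-\frac{\kappa+k_0}{P_T}.$$

With $A=\kappa+k_0=4.2$ GeV, it follows that

$$P_T\,\mathbf V\cdot\mathbf n\ge r\left(\tfrac12\xi um-A\right)-A\ell .\tag{7}$$

The measurement lowers $\mathbf V\cdot\mathbf n$ by at most $g\sigma_V$, where $g\ge0$ is the negative part of a standard Gaussian variable. We keep $g<3.5$, which has probability above 0.999, and use $\langle g\rangle\le0.399$.

Since $P_T\le\xi q_T+k_0$ and $q_T\ge um/2$, Eq. (7) shows that the cut on $W$ is passed whenever $r>r_0+\rho\ell$, where

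$$r_0=(7+g)\,\sigma_V\,\frac{2Fq_T}{um},\qquad\rho=\frac{2AF}{\xi um},\qquad F=\frac{m+6\ \text{GeV}}{m-35\ \text{GeV}}.$$

The factor $F$ bounds the corrections from $k_0$ and $A$ by their values at $\xi u=0.24$. For all masses considered $1+\rho\le F$, and Eq. (4) gives $r_0<3$ mm.

Integrating the two exponential distributions gives

$$\Pr(r>r_0+\rho\ell)=\frac{e^{-a}}{1+b},\qquad a=\frac{r_0}{\lambda},\qquad b=\frac{\rho\bar\ell}{\lambda}.\tag{8}$$

The tau flight thus costs only a power of the stau lifetime. The exponential loss is set by the vertex resolution.

It remains to impose the fiducial radius. Given $r>r_0+\rho\ell$, the excess $r'=r-r_0-\rho\ell$ is exponential with mean $\lambda\le\beta\gamma c\tau$. It is independent of $\ell$, whose conditional mean is

$$\frac{\bar\ell}{1+b}\le\ell_{\max}=0.049\ \frac{\text{mm}}{\text{GeV}}\,\frac E2\,(1+0.8\beta).$$

Because $|\mathbf V|\le r+\ell$, the vertex lies within 30 mm if $r'<R-F\ell$, with $R=27$ mm. By concavity, $1-e^{-v/\lambda}\ge(v/R)(1-e^{-R/\lambda})$ for $0\le v\le R$. The conditional probability of lying within the fiducial radius is therefore at least

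$$h\left(1-e^{-R/(\beta\gamma c\tau)}\right),\qquad h=1-\frac{F\ell_{\max}}{R}.\tag{9}$$

### Signal yield

The function $e^{-a}/(1+b)$ is jointly convex, because its logarithm is. By Jensen's inequality, its average is at least its value at $\langle a\rangle$ and $\langle b\rangle$.

The production angle gives $\langle1/\sin\Theta\rangle=3\pi/8$. Together with Eqs. (5) and (6), this yields

$$\left\langle\frac{2Fq_T}{u\,c\tau\,Q_T}\right\rangle\le\frac{1.277\,(3\pi/8)}{\sqrt{0.95}\,\Lambda}<\frac{1.544}{\Lambda},\qquad\Lambda=\frac{\beta c\tau}{F}.$$

Multiplying by $7.399\,\sigma_V$ gives $\langle a\rangle\le0.40\ \text{mm}/\Lambda$. Multiplying by $(0.049\ \text{mm/GeV})\,A\langle1/\xi\rangle$ gives $\langle b\rangle\le0.56\ \text{mm}/\Lambda$.

The branching fraction of $\tau^-\to\pi^-\pi^+\pi^-\nu$ is 0.090 [17]. Each stau therefore enters the counted subset with probability $p<0.03$. The two scalars decay independently, so the event probability is $2p-p^2>1.97p$. The constant factors multiply to

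$$1.97\times0.090\times0.7\times0.4\times0.65\times0.999>0.032 .$$

We round this down to 0.031, which also covers the per-mille loss from the track-multiplicity cut. The expected number of selected signal events is then

$$\boxed{\,S\ \ge\ C\;\frac{e^{-0.40\,\text{mm}/\Lambda}}{1+0.56\,\text{mm}/\Lambda}\left(1-e^{-27\,\text{mm}/(\beta\gamma c\tau)}\right),\qquad C=0.031\,hN .}\tag{10}$$

In the outer region, 0.40 mm becomes 4.0 mm and 27 mm becomes 270 mm. The coefficient 0.56 mm is unchanged and $h$ increases. The outer-region bound at $10\,c\tau$ is therefore at least as large as Eq. (10) at $c\tau$.

## 5 Exclusion Limits and Discovery Reach

A correctly associated vertex from an SM decay chain has true $W\le0$. It passes either region only through a $7\sigma$ fluctuation in one of two directions, with total probability below $6\times10^{-12}$. Even $10^{10}$ candidates would give fewer than 0.06 events. That is about ten times the number of hadronic, tau-pair and diboson events in all four experiments.

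This argument does not cover wrongly associated tracks, non-Gaussian errors, interactions in material or non-collision backgrounds, and we have not calculated them. We assume a total background $B\le1$ as the baseline and also consider $B\le100$.

For $B\le1$, the probability of observing ten or more background events is at most $1.2\times10^{-7}$. This is below the $5\sigma$ threshold of $2.9\times10^{-7}$, so $S\ge10$ gives a median significance above $5\sigma$. For $B\le100$, the Chernoff bound on 160 or more events is $\exp[-(160\ln1.6-60)]=2.5\times10^{-7}$, so $S\ge160$ suffices. Neither criterion uses a background subtraction.

To establish a lifetime interval, it is enough to check its endpoints. With $t=1/c\tau$, the derivative of the logarithm of the right side of Eq. (10) with respect to $\ln t$ has the form

$$-c_1t-\frac{c_2t}{1+c_2t}+\frac{c_3t}{e^{c_3t}-1},\qquad c_i>0 .$$

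This is strictly decreasing, so the bound has a single maximum.

Suppose the inner region covers $[L_-,L_+]$. The outer region then covers $[10L_-,10L_+]$, and the two intervals overlap if $L_+\ge10L_-$. This holds for every baseline interval below. Table 1 lists the inputs and Table 2 the resulting reach.

**Table 1.** Inputs to Eq. (10) for one experiment. The values of $N$, $h$ and $C$ are rounded down.

| $\sqrt s$ [GeV] | $m$ [GeV] | $\beta$ | $F$ | $N$ | $h$ | $C$ |
|---|---|---|---|---|---|---|
| 240 | 100 | 0.553 | 1.631 | 117 600 | 0.743 | 2700 |
| 240 | 110 | 0.400 | 1.547 | 41 000 | 0.777 | 980 |
| 240 | 115 | 0.286 | 1.513 | 13 800 | 0.797 | 340 |
| 240 | 118 | 0.182 | 1.494 | 3190 | 0.813 | 80 |
| 240 | 119 | 0.129 | 1.488 | 1040 | 0.821 | 26 |
| 365 | 120 | 0.753 | 1.482 | 34 400 | 0.606 | 640 |
| 365 | 150 | 0.570 | 1.357 | 13 900 | 0.673 | 290 |
| 365 | 170 | 0.364 | 1.304 | 3240 | 0.721 | 72 |
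| 365 | 175 | 0.284 | 1.293 | 1450 | 0.737 | 33 |
| 365 | 180 | 0.165 | 1.283 | 250 | 0.759 | 5.8 |

**Table 2.** Proper decay lengths for which the yield bound gives a $5\sigma$ discovery. The range studied in Ref. [5] begins at 500 mm. A dash means that the bound is not sufficient.

| $m$ [GeV] | Range, one experiment, $B\le1$ | Lower end, four experiments, $B\le1$ | Lower end, one experiment, $B\le100$ |
|---|---|---|---|
| 100 | 0.32 mm – 100 m | 0.25 mm | 0.73 mm |
| 110 | 0.53 mm – 60 m | 0.39 mm | 1.7 mm |
| 115 | 1.0 mm – 30 m | 0.67 mm | 6.1 mm |
| 118 | 3.0 mm – 10 m | 1.6 mm | – |
| 119 | 11 mm – 4 m | 3.6 mm | – |
| 120 | 0.31 mm – 14 m | 0.22 mm | 1.2 mm |
| 150 | 0.48 mm – 11 m | 0.31 mm | 3.6 mm |
| 170 | 1.4 mm – 4.5 m | 0.72 mm | – |
| 175 | 3.1 mm – 2.4 m | 1.3 mm | – |
| 180 | – | 8.0 mm | – |

As an example, $m=100$ GeV and $c\tau=0.32$ mm give $\Lambda=0.1085$ mm. Equation (10) then reads $S\ge2700\,e^{-3.69}/6.16>10$.

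Every one-experiment interval extends beyond 0.5 m and so joins the range of Ref. [5] without a gap. The shortest decay length covered decreases by a factor of about 1500 at 100 GeV, 1000 at 150 GeV, 160 at 175 GeV and 45 at 119 GeV.

At 180 GeV the bound does not establish a discovery with one experiment. Four experiments cover 8 mm–2.7 m. If a single experiment observes no event, $S\ge3$ is excluded at 95% CL, which at this mass covers 11 mm–2 m.

Away from the kinematic limit, the reach depends only weakly on the detector assumptions. At 100 GeV, halving $\epsilon$ moves the lower end from 0.32 to 0.37 mm. If the inner region were unusable, the outer region alone would reach 2.4 mm. Its threshold is 70 times the assumed inner resolution, and the gain over Ref. [5] would still be a factor of 200.

By Eq. (1), the one-experiment reach corresponds to gravitino masses of 4.3, 6.9 and 11 eV at $m=100$, 110 and 115 GeV. At $m=120$ and 150 GeV it corresponds to 6.6 and 14 eV. All five values satisfy the cosmological bound of Ref. [3], and the first also satisfies that of Ref. [4].

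## 6 Summary and Outlook

We have derived a closed-form lower bound on the number of non-pointing three-prong tau vertices from long-lived staus at FCC-ee. The selection lies outside the region accessible to SM decay chains, and the bound holds for any stau mixing and tau polarization. Under the stated detector assumptions and at the luminosities of Ref. [5], it lowers the shortest discoverable decay length from 0.5 m to 0.3–1 mm for benchmark masses up to 115 GeV in the $ZH$ run and 150 GeV in the $t\bar t$ run. Closer to threshold, the reach is 1.4–11 mm for masses up to 119 and 175 GeV. The search thereby becomes sensitive to the eV-scale gravitinos that are compatible with a standard thermal history.

The bound counts only one tau decay mode and about a quarter of its phase space, so an optimized analysis should do better. Its main limitation is that the vertex efficiency and the instrumental background are assumed. Both need to be checked in full simulation, and the $Z$-pole run will supply a signal-free tau sample for measuring the tails of $W$. We do not improve on Ref. [5] within its own lifetime range, and we make no claim about prompt decays.

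### Implications for detector design

The search needs neither a stau track nor a timing measurement, but it places three requirements on the vertex reconstruction.

First, tau vertices must be fitted without a pointing constraint, since such a constraint would remove the signal.

Second, the beam position and the pixel alignment must be stable to well within 35 µm. The exponential factor in Eq. (10) is controlled by $\sigma_V$, so the tails of the vertex error deserve as much attention as its core.

Third, the beam-pipe wall should be mapped precisely. At the shortest lifetimes the signal vertices lie within a few millimetres of the beam line, in vacuum. A radial cut can then remove vertices from nuclear interactions with little loss of signal.
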